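# A short proof of the Falconer–Xiao theorem on $q$-dimensions of Gaussian images of measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Falconer and Xiao determined the generalized $q$-dimensions, $q>1$, of the image of a measure under a strongly locally nondeterministic Gaussian field. We give a short, self-contained proof of their full theorem. We divide the measure by its fractional maximal function to obtain a measure with bounded potential. For that measure all moment estimates are immediate, and one application of Hölder's inequality returns us to the original measure. The same argument answers two questions from their paper.

## 1. Introduction

Fix $q>1$. For a non-zero finite Borel measure $\lambda$ of bounded support in a Euclidean space, let
$$S_r(\lambda)=\sum_Q\lambda(Q)^q,$$
where the sum is over the half-open mesh cubes of side $r$, which we call *$r$-cubes*. The lower and upper $q$-dimensions are
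$$\underline D_q(\lambda)=\liminf_{r\to0}\frac{\log S_r(\lambda)}{(q-1)\log r},\qquad \overline D_q(\lambda)=\limsup_{r\to0}\frac{\log S_r(\lambda)}{(q-1)\log r}.$$
When they agree, their common value is denoted by $D_q(\lambda)$.

Let $X:\mathbb R^N\to\mathbb R^d$ be a random field whose coordinates are independent copies of a continuous centred Gaussian field $X_0$ with $X_0(0)=0$. Write $\mu_X=\mu\circ X^{-1}$ for the image of a measure $\mu$. Let $\psi:[0,\delta_0)\to[0,\infty)$ be non-decreasing and right continuous, with $\psi(0)=0$ and with the doubling property $\psi(2\rho)\le C_1\psi(\rho)$. We assume:

**(C1)** $\mathbb E\,(X_0(x+h)-X_0(x))^2\le C_2\psi(|h|)$ for all $x$ and all $|h|<\delta_0$.

**(C2)** For every $T>0$ there are $C_3,r_0>0$ such that, for $x\in[-T,T]^N$ and $0<\rho\le\min\{|x|,r_0\}$,
$$\operatorname{Var}\big(X_0(x)\,\big|\,X_0(z):z\in[-T,T]^N,\ \rho\le|x-z|\le r_0\big)\ge C_3\psi(\rho).$$

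The upper and lower indices of $\psi$ are
$$\alpha^*=\inf\Big\{\beta\ge0:\lim_{\rho\to0}\frac{\psi(\rho)}{\rho^{2\beta}}=\infty\Big\},\qquad \alpha_*=\sup\Big\{\beta\ge0:\lim_{\rho\to0}\frac{\psi(\rho)}{\rho^{2\beta}}=0\Big\}.$$
The basic example is index-$\alpha$ fractional Brownian motion, for which $\psi(\rho)=\rho^{2\alpha}$.

**Theorem (Falconer–Xiao [6]).** *Assume (C1), (C2) and $0<\alpha_*\le\alpha^*<1$. Let $q>1$, and let $\mu$ be a compactly supported Borel probability measure on $\mathbb R^N$. The following hold almost surely.*

*(i) If $\alpha_*=\alpha^*=\alpha$, then $\underline D_q(\mu_X)=\min\{d,\underline D_q(\mu)/\alpha\}$.*

*(ii) If $D_q(\mu)$ exists, then*
$$\min\{d,D_q(\mu)/\alpha^*\}=\underline D_q(\mu_X)\le\overline D_q(\mu_X)\le\min\{d,D_q(\mu)/\alpha_*\}.$$

*(iii) If $D_q(\mu)$ exists and $\alpha_*=\alpha^*=\alpha$, then $D_q(\mu_X)$ exists and equals $\min\{d,D_q(\mu)/\alpha\}$.*

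### Previous work

The difficult part is the lower bound. For $q\le2$ a two-point energy argument suffices, as in the work of Hunt and Kaloshin on projections [7]. For larger $q$, Falconer and Xiao estimate a multipotential integral in many variables. They construct a family of translated ultrametrics to move the integral to a tree, split it over orbits of the tree's automorphism group, run two inductions over join sets with Hölder's inequality at each step, and count the orbits. The second induction is needed for non-integer $q$. Their upper bounds use Dudley's modulus of continuity.

The tree method comes from [4] and is surveyed in [5]. I know of no other proof of the theorem for all $q>1$.

### What is new

The main contribution is the proof in Sections 2–4. The lower bound takes three steps.

1. If $t<\underline D_q(\mu)$, then $d\mu=f\,d\nu$, where $\nu$ has bounded $t$-potential and $f\in L^q(\nu)$.
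2. For such a $\nu$, the moments of $\nu_X(B(X(y),r))$ are bounded uniformly in $y$ by integrating out one point at a time.
3. Hölder's inequality transfers this bound from $\nu$ to $\mu$.

There are no ultrametrics, trees or orbits, and integer and non-integer $q$ are treated alike. For the upper bounds, Chebyshev's inequality replaces the modulus of continuity. Only textbook measure theory and Gaussian conditioning are used.

Two ingredients have precedents. Dividing a measure by its own potential is a known device in the theory of trace inequalities; see [3]. Step 2 is the classical moment computation under local nondeterminism [2, 9, 10], and its conditioning step also appears in [6]. The new point is that Steps 1 and 3 reduce the whole lower bound to this easy case.

Section 5, which is not needed for the theorem, answers the first two questions in [6, Section 6].

## 2. Elementary facts

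The letters $C,c$ denote positive non-random constants that may change from line to line. They never depend on the scales or points under consideration. Balls are closed.

By convexity, for $a_i\ge0$,
$$\sum_{i=1}^m a_i^q\le\Big(\sum_{i=1}^m a_i\Big)^q\le m^{q-1}\sum_{i=1}^m a_i^q. \tag{1}$$
This has three standard consequences.

**(a)** If $r\asymp r'$, each $r$-cube meets boundedly many $r'$-cubes and conversely, so $S_r(\lambda)\asymp S_{r'}(\lambda)$. Both dimensions can therefore be computed along any sequence of scales tending to $0$ whose consecutive terms are comparable.

**(b)** For a finite sum, $S_r(\sum_i\lambda_i)\asymp\max_iS_r(\lambda_i)$. Hence $\underline D_q(\sum_i\lambda_i)=\min_i\underline D_q(\lambda_i)$.

**(c)** A bounded subset of $\mathbb R^d$ meets $O(r^{-d})$ $r$-cubes. Hence $0\le\underline D_q(\lambda)\le\overline D_q(\lambda)\le d$ for $\lambda$ on $\mathbb R^d$.

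## 3. The lower bound

We prove that, almost surely,
$$\underline D_q(\mu_X)\ge\min\{d,\underline D_q(\mu)/\alpha^*\}. \tag{2}$$

We may assume $\underline D_q(\mu)>0$. Fix $\alpha>\alpha^*$ and $0<s<\min\{d,\underline D_q(\mu)/\alpha\}$, and put $t=\alpha s<\underline D_q(\mu)$. It suffices to show that $\underline D_q(\mu_X)\ge s$ almost surely, since countably many choices of $\alpha,s$ then give (2).

Choose $T$ with $\operatorname{supp}\mu\subset[-T,T]^N$, and take $r_0$ from (C2). Since $\alpha>\alpha^*$, there is $\rho_0\in(0,r_0]$ such that $\psi(\rho)\ge\rho^{2\alpha}$ for $\rho\le\rho_0$. By (b), applied to both $\mu$ and $\mu_X$, we may cut $\mu$ into finitely many pieces and normalize each. So we assume that $\mu$ is carried by a compact set $K\subset[-T,T]^N$ of diameter at most $\rho_0$.

### Step 1. Divide by the maximal function

**Lemma 1.** *There are a measure $\nu\le\mu$ and a Borel function $f$ such that*
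$$d\mu=f\,d\nu,\qquad \int f^q\,d\nu<\infty,\qquad A:=\sup_{z\in\mathbb R^N}\int\frac{d\nu(x)}{|x-z|^t}<\infty.$$

*Proof.* Choose $u$ with $t<u<\underline D_q(\mu)$. Let $Q_k(x)$ be the $2^{-k}$-cube containing $x$, and set
$$f(x)=\max\Big\{1,\ \sup_{k\ge0}2^{ku}\mu(Q_k(x))\Big\},\qquad d\nu=\frac{d\mu}{f}.$$
Bounding the supremum of the $(q-1)$th powers by their sum gives
$$\int f^{q-1}\,d\mu\le1+\sum_{k\ge0}2^{ku(q-1)}S_{2^{-k}}(\mu)<\infty,$$
because $u<\underline D_q(\mu)$. Thus $f$ is finite $\mu$-almost everywhere, $d\mu=f\,d\nu$, and $\int f^q\,d\nu=\int f^{q-1}\,d\mu<\infty$.

On a $2^{-k}$-cube $Q$ we have $f\ge2^{ku}\mu(Q)$, so $\nu(Q)\le2^{-ku}$. Hence $\nu(B(z,2^{-k}))\le3^N2^{-ku}$ for every $z$ and every $k\ge0$. In particular $\nu$ has no atoms. Summing over dyadic annuli,
$$\int\frac{d\nu(x)}{|x-z|^t}\le1+3^N\sum_{k\ge0}2^{(k+1)t}2^{-ku}<\infty.\qquad\square$$

### Step 2. Integrate out one point at a time

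**Lemma 2.** *For all $y\in K$ and $r>0$,*
$$\mathbb E\big[\nu_X(B(X(y),r))^{q-1}\big]\le Cr^{s(q-1)}.$$

*Proof.* Let $I(x)$ be the indicator of the event $|X(x)-X(y)|\le r$, and put
$$Z=\int I(x)\,d\nu(x)=\nu_X(B(X(y),r)).$$
Take $n\ge0$ and $x_1,\dots,x_n\in K$, and let $F=\{0,y,x_1,\dots,x_n\}$. For $x\in K\setminus F$ put $\rho=\operatorname{dist}(x,F)$.

Given $X(y),X(x_1),\dots,X(x_n)$, the coordinates of $X(x)$ are independent Gaussian variables with a common non-random variance $\sigma^2$. We have $\rho\le|x|$, and each of $y,x_1,\dots,x_n$ lies at distance between $\rho$ and $\rho_0$ from $x$. Conditioning on fewer variables can only increase the variance, so (C2) gives
$$\sigma^2\ge C_3\psi(\rho)\ge C_3\rho^{2\alpha}.$$
A Gaussian variable of variance $\sigma^2$ lies in a given interval of length $2r$ with probability at most $r/\sigma$. Since $s\le d$, it follows that
$$
\begin{aligned}
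\mathbb E\big[I(x)\,\big|\,X(y),X(x_1),\dots,X(x_n)\big]&\le\min\{1,r/\sigma\}^d\le(r/\sigma)^s\\
&\le Cr^s\rho^{-t}\le Cr^s\sum_{z\in F}|x-z|^{-t}.
\end{aligned}\tag{3}
$$
Multiply by $I(x_1)\cdots I(x_n)$ and take expectations. Then integrate against $\nu$, first in $x$ (recall that $\nu(F)=0$) and afterwards in $x_1,\dots,x_n$. This gives
$$\mathbb E Z^{n+1}\le C(n+2)A\,r^s\,\mathbb E Z^n.$$
Hence $\mathbb EZ^n\le(n+1)!\,(CAr^s)^n$ for every $n$. Fix an integer $n\ge q-1$. Jensen's inequality $\mathbb EZ^{q-1}\le(\mathbb EZ^n)^{(q-1)/n}$ completes the proof. $\square$

### Step 3. Apply Hölder's inequality

For an $r$-cube $P\subset\mathbb R^d$, Hölder's inequality gives
$$\mu_X(P)^q=\Big(\int_{X^{-1}P}f\,d\nu\Big)^q\le\nu_X(P)^{q-1}\int_{X^{-1}P}f^q\,d\nu .$$
If $y\in X^{-1}P$, then $P\subset B(X(y),\sqrt d\,r)$. Summing over $P$, we obtain
$$S_r(\mu_X)\le\int\nu_X\big(B(X(y),\sqrt d\,r)\big)^{q-1}f(y)^q\,d\nu(y).$$
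By Lemmas 1 and 2,
$$\mathbb E\,S_r(\mu_X)\le Cr^{s(q-1)}.$$
By Markov's inequality and the Borel–Cantelli lemma, almost surely $S_{2^{-k}}(\mu_X)\le k^22^{-ks(q-1)}$ for all large $k$. By (a), $\underline D_q(\mu_X)\ge s$. This proves (2).

## 4. The upper bounds

Here $\mu$ is again any compactly supported probability measure. For large $k$ put $R_k=k\sqrt{\psi(2^{-k})}$, which is positive because $\alpha^*<\infty$.

**Lemma 3.** *Almost surely, for all large $k$ and all $r>0$,*
$$S_r(\mu_X)\ge c\,\min\{1,r/R_k\}^{d(q-1)}\,S_{2^{-k}}(\mu).$$

*Proof.* For each $2^{-k}$-cube $Q\subset\mathbb R^N$, with centre $x_Q$, let
$$G_Q=\{x\in Q:|X(x)-X(x_Q)|\le R_k\}.$$
By (C1) and doubling, $\mathbb E|X(x)-X(x_Q)|^2\le C\psi(2^{-k})$ for $x\in Q$. Chebyshev's inequality therefore gives $\mathbb E\,\mu(Q\setminus G_Q)\le Ck^{-2}\mu(Q)$. Since $a^q-b^q\le qa^{q-1}(a-b)$ for $a\ge b\ge0$,
$$\mathbb E\sum_Q\big(\mu(Q)^q-\mu(G_Q)^q\big)\le Ck^{-2}S_{2^{-k}}(\mu).$$
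The summands are non-negative. By Markov's inequality and Borel–Cantelli, almost surely $\sum_Q\mu(G_Q)^q\ge\frac12S_{2^{-k}}(\mu)$ for all large $k$.

Each set $X(G_Q)$ meets at most $m=(4\max\{1,R_k/r\})^d$ of the $r$-cubes $P$. The two halves of (1) give
$$S_r(\mu_X)\ge\sum_Q\sum_P\mu(G_Q\cap X^{-1}P)^q\ge m^{1-q}\sum_Q\mu(G_Q)^q.\qquad\square$$

Fix $\alpha>0$ and put $r_k=k2^{-\alpha k}$. Call $k$ *admissible* if $\psi(2^{-k})\le2^{-2\alpha k}$, that is, if $R_k\le r_k$. By Lemma 3, almost surely, as $k\to\infty$ through admissible values,
$$\frac{\log S_{r_k}(\mu_X)}{(q-1)\log r_k}\le\frac1\alpha\cdot\frac{\log S_{2^{-k}}(\mu)}{(q-1)\log2^{-k}}+o(1). \tag{4}$$

If $\alpha<\alpha_*$, all large $k$ are admissible. Take lower and upper limits in (4), use (a), and let $\alpha\uparrow\alpha_*$ along a sequence. Almost surely,
$$\underline D_q(\mu_X)\le\underline D_q(\mu)/\alpha_*,\qquad\overline D_q(\mu_X)\le\overline D_q(\mu)/\alpha_*. \tag{5}$$

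If $\alpha<\alpha^*$, infinitely many $k$ are admissible. Otherwise monotonicity would give $\psi(\rho)\ge(\rho/2)^{2\alpha}$ for all small $\rho$, and hence $\alpha^*\le\alpha$. Using (4) and letting $\alpha\uparrow\alpha^*$ along a sequence, we get, almost surely,
$$\underline D_q(\mu_X)\le\overline D_q(\mu)/\alpha^*. \tag{6}$$

**Proof of the Theorem.** By (c), both dimensions of $\mu_X$ are at most $d$. Part (i) follows from (2) and the first inequality in (5). Part (ii) follows from (2), (6) and the second inequality in (5). Part (iii) is a special case of (ii). $\blacksquare$

## 5. Two questions of Falconer and Xiao

### 5.1 The Brownian sheet

The Brownian sheet $W:\mathbb R_+^N\to\mathbb R^d$ does not satisfy (C2) when $N\ge2$. Falconer and Xiao [6, Section 6, item 2] expected their formula to hold for it nonetheless. Some restriction near the boundary of $\mathbb R_+^N$ is necessary, because $W$ vanishes there.

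**Proposition 4.** *Let $\mu$ be a probability measure with compact support in $(0,\infty)^N$. Then almost surely $\underline D_q(\mu_W)=\min\{d,2\underline D_q(\mu)\}$. If $D_q(\mu)$ exists, then almost surely $D_q(\mu_W)=\min\{d,2D_q(\mu)\}$.*

*Proof.* Let $[a,b]^N\subset(0,\infty)^N$ contain a neighbourhood of the support, and let $\pi_\ell$ be the $\ell$th coordinate projection. We use two estimates for the real-valued sheet $W_0$ from Khoshnevisan and Xiao [8, Lemma 4.1 and Proposition 4.2]. For $x,y,x_1,\dots,x_n\in[a,b]^N$ and $F=\{0,y,x_1,\dots,x_n\}$,
$$\mathbb E(W_0(x)-W_0(y))^2\le C|x-y|,$$
$$\operatorname{Var}\big(W_0(x)\mid W_0(y),W_0(x_1),\dots,W_0(x_n)\big)\ge c\max_\ell\operatorname{dist}(\pi_\ell x,\pi_\ell F).$$

The first estimate is all that Section 4 needs, with $\psi(\rho)=\rho$. The second gives $\sigma^2\ge c\operatorname{dist}(x,F')$, where the grid $F'=\pi_1F\times\dots\times\pi_NF$ has at most $(n+2)^N$ points. So Section 3 applies with $\alpha=1/2$, once $F$ is replaced by $F'$ in (3) and $n+2$ by $(n+2)^N$ in the recursion. $\square$

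### 5.2 The upper dimension

Under the hypotheses of part (ii), Falconer and Xiao [6, Section 6, item 1] conjectured that $\overline D_q(\mu_X)=\min\{d,D_q(\mu)/\alpha_*\}$. We compute the upper dimension exactly and show that it can be smaller. The answer resembles the dimension profiles that govern packing dimensions of Gaussian images; see [1].

Write $D=D_q(\mu)$, fix $0<\delta_1<\min\{1,\delta_0\}$, and set
$$h_r(\rho)=\min\big\{1,r/\sqrt{\psi(\rho)}\big\}^d,\qquad\Phi(r)=\sup_{0<\rho\le\delta_1}\rho^Dh_r(\rho).$$

**Proposition 5.** *Under the hypotheses of part (ii), almost surely $S_r(\mu_X)=r^{o(1)}\Phi(r)^{q-1}$ as $r\to0$. In particular,*
$$\overline D_q(\mu_X)=\limsup_{r\to0}\frac{\log\Phi(r)}{\log r}.$$

*Proof.* If $D=0$, then $\Phi\equiv1$ and part (ii) gives the claim. Let $D>0$. Note that $cr^d\le\Phi(r)\le1$ for $r\le1$, and that $\Phi(r)\asymp\Phi(r')$ when $r\asymp r'$.

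*Upper estimate.* Let $0<\theta<1$, and take $\rho_0\le\delta_1$ in Section 3. In (3), use instead
$$\min\{1,r/\sigma\}^d\le Ch_r(\rho)\le Ch_r(\rho)^\theta\le C\Phi(r)^\theta\rho^{-\theta D}.$$
Steps 1–3 then apply to each piece of $\mu$, with $t=\theta D$ and with $\Phi(r)^\theta$ in place of $r^s$. They give $\mathbb E\,S_r(\mu_X)\le C\Phi(r)^{\theta(q-1)}$. Apply Markov's inequality and Borel–Cantelli at dyadic scales as before, and let $\theta\uparrow1$ along a sequence.

*Lower estimate.* Let $k_0\ge1$ be the random index from which Lemma 3 holds. Given $r$, choose $\rho$ with $\rho^Dh_r(\rho)\ge\Phi(r)/2$. Let $k\ge k_0$ be the least integer with $2^{-k}\le\rho$. Then $2^{-k}\ge2^{-k_0}\rho$ and $\rho^D\ge cr^d$, so $k=O(\log(1/r))$. Consequently
$$S_{2^{-k}}(\mu)=r^{o(1)}\rho^{D(q-1)},\qquad\min\{1,r/R_k\}^d\ge k^{-d}h_r(\rho).$$
Lemma 3 now gives $S_r(\mu_X)\ge r^{o(1)}\Phi(r)^{q-1}$. $\square$

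**A counterexample to the conjecture.** Let $g(u)=u\big(\frac12+\frac14\sin\log u\big)$ for $u>0$, with $g(0)=0$, so that $\frac18\le g'\le\frac78$. Define $\psi(2^{-u})=2^{-2g(u)}$ and $\psi(0)=0$. Then $\psi$ is continuous, increasing and doubling, with $\alpha_*=\frac14$ and $\alpha^*=\frac34$.

Let $\Lambda(x)=\max\{0,1-|x|\}$, let $\xi_{k,j}$ be independent standard Gaussian variables, and put
$$X_0(x)=\sum_{k\ge0}2^{-g(k)}\sum_{j\in\mathbb Z\setminus\{0\}}\xi_{k,j}\,\Lambda(2^kx-j),\qquad x\in\mathbb R.$$
Almost surely $\max_{|j|\le T2^k}|\xi_{k,j}|=O(k)$ for each $T$, so the series converges locally uniformly. Also $X_0(0)=0$.

For $|h|=2^{-u}<1$, the bounds on $g'$ give (C1):
$$\mathbb E(X_0(x+h)-X_0(x))^2\le4\sum_{k\ge0}2^{-2g(k)}\min\{1,4^{k-u}\}\le4\psi(|h|)\sum_{k\ge0}2^{-|k-u|/4}\le C\psi(|h|).$$

For (C2), let $0<\rho\le\min\{|x|,\frac12\}$. Choose $k$ with $2^{1-k}\le\rho<2^{2-k}$, and let $j$ be an integer nearest to $2^kx$. Then $j\ne0$ and $\Lambda(2^kx-j)\ge\frac12$, while $\xi_{k,j}$ does not occur in $X_0(z)$ for any $z$ with $|z-x|\ge\rho$. So the conditional variance is at least $\frac14\psi(2^{-k})\ge c\psi(\rho)$.

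Now take $d=4$ and let $\mu$ be Lebesgue measure on $[0,1]$, so that $D=1$. For small $r=2^{-v}$, choose $u\in(e^{-2\pi}v,v]$ with $\sin\log u=1$. Taking $\rho=2^{-u}$ gives
$$\Phi(r)\ge2^{-u}\,2^{-4(v-3u/4)}=2^{-4v+2u}\ge r^{4-2e^{-2\pi}}.$$
By Proposition 5, almost surely
$$\overline D_q(\mu_X)\le4-2e^{-2\pi}<4=\min\{d,D/\alpha_*\}.$$
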